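\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Gr}{\mathcal G}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\wD}{\widetilde\Delta}
\newcommand{\wF}{\widetilde F}
\newcommand{\wG}{\widetilde G}
\newcommand{\wV}{\widetilde V}
\newcommand{\wP}{\widetilde P}
\newcommand{\wS}{\widetilde S}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\ee}{\mathbf e}
\newcommand{\uu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

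\begin{document}

\title[Vertex cover algebras, exponents and triangulations]
{Standard graded vertex cover algebras,\\ exponents and triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when symbolic and ordinary powers coincide for a monomial ideal without embedded primes whose primary components are generated by powers of variables. The answer is given by the vertex cover algebra of a simplicial complex obtained by splitting vertices. It does not depend on the sizes of the exponents, and it forces the Rees algebra to be Cohen--Macaulay. A conjecture of M\'endez, Vaz Pinto and Villarreal on these ideals turns out to be false in general, but true for unmixed ideals. We also give two criteria for a vertex cover algebra to be standard graded. One of them yields a pure Mengerian complex on nine vertices whose toric ideal has no squarefree initial ideal, which disproves a conjecture of Dupont and Villarreal.
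\end{abstract}

\maketitle

\section*{Introduction}

Throughout this paper $\D$ denotes a simplicial complex with vertices in $[n]=\{1,\ldots,n\}$ and with nonempty facets, and $\F(\D)$ is the set of these facets. For $\cc\in\RR^n$ and $F\subseteq[n]$ we put $\cc(F)=\sum_{i\in F}c_i$. A {\em $k$-cover} of $\D$ is a vector $\cc\in\NN^n$ with $\cc(F)\ge k$ for every facet $F$. It is {\em minimal} if no other $k$-cover is componentwise smaller, and we say that it {\em factors} if it is a sum of $k$ $1$-covers. A {\em vertex cover} is a set $C$ whose indicator vector $\one_C$ is a $1$-cover. The minimal vertex covers are the facets of a complex $\D^*$.

Let $S=K[x_1,\ldots,x_n]$, where $K$ is a field, and let
\[
I^*(\D)=\bigcap_{F\in\F(\D)}(x_i:\ i\in F).
\]
The symbolic Rees algebra of this ideal is the {\em vertex cover algebra} $A(\D)$ of \cite{HHT}. It is spanned by the monomials $x^\cc t^k$ for which $\cc$ is a $k$-cover. So $A(\D)$ is standard graded over $S$ exactly when all covers factor, that is, when $I^*(\D)^{(k)}=I^*(\D)^k$ for all $k$. Ideals whose symbolic and ordinary powers agree are now called {\em Simis ideals}.

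Herzog, Hibi, Trung and Zheng \cite[Theorem 1.4]{HHTZ} proved that $A(\D)$ is standard graded if and only if $\D^*$ is {\em Mengerian}, which means that it has the max-flow min-cut property; see also \cite{GVV}. They deduced that the Rees algebra and the associated graded ring of $I^*(\D)$ are then Cohen--Macaulay, and they showed that all complexes without special odd cycles are examples. Their work leaves open what happens for ideals that are not squarefree, how standard gradedness can be recognized, and how much more it implies.

A natural class for the first question is obtained by attaching a positive integer $a_{F,i}$ to each facet $F$ and each vertex $i\in F$, and setting
\[
I(\D,a)=\bigcap_{F\in\F(\D)}Q_F,\qquad Q_F=(x_i^{a_{F,i}}:\ i\in F).
\]
These are the monomial ideals without embedded primes whose irreducible components have distinct radicals. (They differ from the weighted ideals of \cite{HHT}, which are intersections of powers of primes.) M\'endez, Vaz Pinto and Villarreal \cite[Conjecture 5.7]{MVV} conjectured that every Simis ideal of this kind comes from a squarefree Simis ideal by a substitution $x_i\mapsto x_i^{d_i}$. In particular $a_{F,i}$ should depend only on $i$. The conjecture has been verified when all generators involve exactly two or exactly three variables, when the supports of the generators are the facets of a forest, and in some other cases; see Bordoloi, Das and Kumar \cite{BDK} and the references there.

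In Section 1 we settle this problem. We split each vertex $i$ into one copy for each exponent with which it occurs, and obtain a complex $\wD$. Our main result, Theorem \ref{main}, says that $I(\D,a)$ is a Simis ideal if and only if $A(\wD)$ is standard graded and no minimal $k$-cover of $\wD$ uses two copies of the same vertex. The second condition can be checked on the vertex covers of $\wD$. The proof rests on a piecewise linear map between the covering polyhedra of $I(\D,a)$ and of $\wD$. The second condition can hold even though some vertex has several copies. As a result the conjecture is false, and
\[
(x_1x_4,\ x_2x_3,\ x_2x_4x_5,\ x_1x_3x_5^2)
\]
is a counterexample.

In Section 2 we show that the homological consequences of the conjecture are nevertheless true. By Theorem \ref{CM}, every Simis ideal $I(\D,a)$ has Cohen--Macaulay Rees algebra and associated graded ring, and the minimal free resolutions of its powers are specializations of those of the powers of $I^*(\wD)$. Corollary \ref{true} proves the conjecture itself for all unmixed ideals, and for all ideals whose generators have supports of equal size.

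The second question is the subject of a conjecture of Conforti and Cornu\'ejols \cite[Conjecture 1.6]{Co}. In the present language it asserts that $A(\D)$ is standard graded provided that, for every $k$, all $k$-covers with entries in $\{0,1,k\}$ factor. We do not settle this conjecture. A weaker problem, due to Huneke (see \cite{DDGHN,MN}), asks for a number $N$ such that the equalities $I^{(k)}=I^k$ for $k\le N$ imply all the others. For squarefree monomial ideals Monta\~no and N\'u\~nez-Betancourt \cite{MN} showed that half the number of generators, rounded up, is enough. Section 3 gives a bound of a different kind: by Corollary \ref{Huneke} one may take for $N$ the largest number of minimal primes that contain a common variable. In the same section we show that when one facet is added to a complex with standard graded vertex cover algebra, only the $2$-covers need to be examined.

The latter fact is used in Section 4 to construct Mengerian complexes from codes. This bears on the third question. The toric ring of a pure Mengerian complex is normal \cite[Corollary 1.7]{HHTZ}, and Dupont and Villarreal \cite[Conjecture 5.3]{DV} conjectured that the corresponding cone even has a unimodular regular triangulation. They proved this for complexes without special odd cycles. Theorem \ref{triangulation} gives a counterexample of dimension two, with nine vertices and eighteen facets.

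We do not know whether the cone in this example has a unimodular triangulation that is not regular. Nor do we know whether the Simis property of $I(\D,a)$ can be tested on a number of powers that is independent of the exponents.

\section{Splitting of vertices}

We fix $\D$ and the exponents $a=(a_{F,i})$, and write $I=I(\D,a)$. One has $I^{(k)}=\bigcap_F Q_F^k$ by \cite[Lemma 3.1]{HHT}. Hence for $\cc\in\NN^n$,
\begin{equation}\label{floor}
x^\cc\in I^{(k)}\quad\Longleftrightarrow\quad \sum_{i\in F}\lfloor c_i/a_{F,i}\rfloor\ge k\ \text{ for all } F\in\F(\D).
\end{equation}

For a facet $F$ put $\wF=\{(i,a_{F,i}):\ i\in F\}$, and let $\wV$ be the union of these sets. We call $(i,d)\in\wV$ a {\em copy} of $i$. There are no inclusions among the sets $\wF$, so they are the facets of a complex $\wD$ on $\wV$, the {\em split complex}. Passing from $\wD$ back to $\D$ is an identification of coexclusive elements in the sense of Abdi, Pashkovich and Cornu\'ejols \cite{APC}.

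A vector $\uu\in\RR^{\wV}$ is called {\em simple} if its support contains at most one copy of each vertex. Let $\pi:\RR^{\wV}\to\RR^n$ be the linear map given by $\pi(\uu)_i=\sum_d d\,u_{(i,d)}$. It follows from \eqref{floor} that
\begin{equation}\label{push}
x^{\pi(\uu)}\in I^{(k)}\quad\text{for every $k$-cover $\uu$ of $\wD$}.
\end{equation}

For $i\in F$ let $\wF_i$ be the set $\wF$ with its copy of $i$ removed. We say that the exponents are {\em separated} if
\[
|C\cap\wF_i|+|C\cap\wG_i|\ge2
\]
for all vertex covers $C$ of $\wD$, all facets $F,G$ of $\D$, and all $i\in F\cap G$ with $a_{F,i}\ne a_{G,i}$.

\begin{Lemma}\label{separated}
Assume that $A(\wD)$ is standard graded. Then the exponents are separated if and only if all minimal $k$-covers of $\wD$ are simple for all $k\ge1$.
\end{Lemma}

\begin{proof}
Let $\uu$ be a minimal $k$-cover which is positive at two copies of $i$. By minimality these copies lie in facets $\wF$ and $\wG$ with $\uu(\wF)=\uu(\wG)=k$. Thus $\uu(\wF_i)+\uu(\wG_i)<2k$. Since $\uu$ dominates a sum of $k$ indicator vectors of vertex covers, one of these covers violates the inequality in the definition.

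Conversely, suppose that $C$, $F$, $G$ and $i$ violate this inequality. We may assume that $C\cap\wF_i=\emptyset$ and $|C\cap\wG_i|\le1$. The set $C'=\wV\setminus\wG_i$ is a vertex cover, because $\wG_i$ contains no facet. Put $N=|F|$. Then $\uu=N\one_C+\one_{C'}$ is an $(N+1)$-cover with $\uu(\wF_i)\le N$ and $\uu(\wG_i)\le N$. A minimal $(N+1)$-cover below $\uu$ must be positive at both $(i,a_{F,i})$ and $(i,a_{G,i})$, so it is not simple.
\end{proof}

To compare $I$ with $\wD$ we use the linear forms $v_F(\cc)=\sum_{i\in F}c_i/a_{F,i}$ and the polyhedra
\begin{align*}
P&=\{\cc\in\RR_{\ge0}^n:\ v_F(\cc)\ge1\text{ for all }F\in\F(\D)\},\\
\wP&=\{\uu\in\RR_{\ge0}^{\wV}:\ \uu(\wF)\ge1\text{ for all }F\in\F(\D)\}.
\end{align*}
A facet $F$ of $\D$ is {\em tight} at $\cc\in P$ if $v_F(\cc)=1$. Let $M$ be the set of the componentwise minimal points of $P$. A point $\cc\in P$ belongs to $M$ if and only if each $i\in\supp\cc$ lies in a facet which is tight at $\cc$. This description shows that $M$ is compact. Every point of $P$ dominates a point of $M$.

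The next lemma allows us to move inside $M$.

\begin{Lemma}\label{move}
Let $\cc\in M$, and let $L\subseteq[n]$ be a set containing no facet which is tight at $\cc$. Then there are points $\cc'\in M$, arbitrarily close to $\cc$, such that $c_i'<c_i$ for $i\in L\cap\supp\cc$ and $c_i'=0$ for $i\in L\setminus\supp\cc$.
\end{Lemma}

\begin{proof}
For $\varepsilon>0$ put
\[
\cc(\varepsilon)=\cc+\varepsilon\one_{[n]\setminus L}-\varepsilon^2\one_{L\cap\supp\cc}.
\]
Each tight facet has a vertex outside $L$, so $\cc(\varepsilon)\in P$ for small $\varepsilon$. Choose $\cc'(\varepsilon)\in M$ with $\cc'(\varepsilon)\le\cc(\varepsilon)$. Its coordinates in $L$ are as required. As $\varepsilon\to0$, any accumulation point of these vectors lies in $P$ and is dominated by $\cc$. It therefore equals $\cc$.
\end{proof}

The Simis property enters through the following observation.

\begin{Lemma}\label{tight}
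Assume that $I$ is a Simis ideal, and let $\cc\in P$.
\par{\rm (i)} Suppose that $k\cc\in\NN^n$ and $x^{k\cc}\in I^{(k)}$, where $k\ge1$. Then $k\cc=\cc_1+\cdots+\cc_k$ with $x^{\cc_l}\in I$ for all $l$. If $F$ is tight at $\cc$, then each $\cc_l$ has exactly one nonzero coordinate $i$ in $F$, and its value is $a_{F,i}$.
\par{\rm (ii)} If $F$ and $G$ are tight at $\cc$, then $a_{F,i}=a_{G,i}$ for all $i\in F\cap G\cap\supp\cc$.
\end{Lemma}

\begin{proof}
(i) The decomposition exists because $I^{(k)}=I^k$. Since $x^{\cc_l}\in Q_F$, the $i$th coordinate of $\cc_l$ is at least $a_{F,i}$ for some $i\in F$. In particular $v_F(\cc_l)\ge1$. These $k$ numbers add up to $v_F(k\cc)=k$, so each of them equals $1$. This gives the assertion.

(ii) Let $i\in F\cap G\cap\supp\cc$. The points of $P$ at which $F$ and $G$ are tight form a rational polyhedron, so we may assume that $\cc$ is rational. For sufficiently divisible $k$ we have $x^{k\cc}\in I^{(k)}$ by \eqref{floor}. Apply (i) and choose $l$ such that the $i$th coordinate of $\cc_l$ is positive. This coordinate equals both $a_{F,i}$ and $a_{G,i}$.
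\end{proof}

Suppose that $I$ is a Simis ideal. For $\cc\in M$ and $i\in\supp\cc$, let $a_i(\cc)$ be the common value of $a_{F,i}$ over the tight facets $F$ containing $i$. We define $\varphi:M\to\RR^{\wV}$ by
\[
\varphi(\cc)_{(i,d)}=
\begin{cases}
c_i/d&\text{if $c_i>0$ and $d=a_i(\cc)$},\\
0&\text{otherwise}.
\end{cases}
\]
The vector $\varphi(\cc)$ is simple, $\pi(\varphi(\cc))=\cc$, and
\begin{equation}\label{phitight}
\varphi(\cc)(\wF)=1\quad\text{if $F$ is tight at $\cc$}.
\end{equation}
If $\cc'\in M$ is close enough to $\cc$, then every facet tight at $\cc'$ is tight at $\cc$. Hence
\begin{equation}\label{local}
a_i(\cc')=a_i(\cc)\quad\text{for all }i\in\supp\cc.
\end{equation}
For $i\notin\supp\cc$, the coordinates of $\varphi(\cc')$ at the copies of $i$ are at most $c_i'$. It follows that $\varphi$ is continuous.

\begin{Proposition}\label{phi}
Assume that $I$ is a Simis ideal. Then $\varphi(M)\subseteq\wP$, and every minimal point of $\wP$ belongs to $\varphi(M)$.
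\end{Proposition}

\begin{proof}
Fix a facet $F$. Choose $\cc\in M$ such that $\varphi(\cc)(\wF)$ is as small as possible and, subject to this, $v_F(\cc)$ is as small as possible. Suppose that $F$ is not tight at $\cc$. As $F$ contains no other facet, Lemma \ref{move} applies with $L=F$. Let $\cc'$ be a point provided by the lemma which is close enough for \eqref{local} to hold. Then $\varphi(\cc')(\wF)\le\varphi(\cc)(\wF)$. Moreover $v_F(\cc')<v_F(\cc)$, since $F$ meets $\supp\cc$. This contradicts the choice of $\cc$. So $F$ is tight at $\cc$, and by \eqref{phitight} the minimum of $\varphi(\cdot)(\wF)$ on $M$ is $1$. This proves the first assertion.

For the second assertion it is now enough to show that every $\uu\in\wP$ dominates a point of $\varphi(M)$. Choose $\cc\in M$ minimizing
\[
s(\cc)=\max_{v\in\wV}\,\bigl(\varphi(\cc)_v-u_v\bigr),
\]
and suppose that $s=s(\cc)>0$. The maximum can then be attained only at copies of the form $(i,a_i(\cc))$ with $i\in\supp\cc$. Let $L$ be the set of those $i$ for which it is attained. If a tight facet $F$ were contained in $L$, then
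\[
1=\varphi(\cc)(\wF)=\uu(\wF)+s|F|>1.
\]
So Lemma \ref{move} applies to $L$. Take $\cc'$ as in the lemma and close to $\cc$. By \eqref{local}, $\varphi(\cc')_v<\varphi(\cc)_v$ at all copies $v$ where the maximum is attained. At the other copies $\varphi(\cc')_v-u_v<s$ by continuity. Hence $s(\cc')<s$, a contradiction.
\end{proof}

We can now characterize the Simis ideals $I(\D,a)$.

\begin{Theorem}\label{main}
For $I=I(\D,a)$ the following are equivalent:
\par{\rm (i)} $I^{(k)}=I^k$ for all $k\ge1$,
\par{\rm (ii)} $A(\wD)$ is standard graded, and all minimal $k$-covers of $\wD$ are simple for all $k\ge1$,
\par{\rm (iii)} $\wD^*$ is Mengerian, and the exponents are separated.
\end{Theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{separated} and \cite[Theorem 1.4]{HHTZ}.

(ii) $\Rightarrow$ (i). Let $x^\cc\in I^{(k)}$. By \eqref{floor} the numbers $\lfloor c_i/d\rfloor$, $(i,d)\in\wV$, form a $k$-cover of $\wD$. Let $\uu$ be a minimal $k$-cover below it. Since $\uu$ is simple, $\pi(\uu)\le\cc$. Write $\uu$ as a sum of $1$-covers $\uu_1,\ldots,\uu_k$. Each $x^{\pi(\uu_l)}$ belongs to $I$ by \eqref{push}, and the product of these monomials divides $x^\cc$. Thus $x^\cc\in I^k$.

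(i) $\Rightarrow$ (ii). Let $\uu$ be a minimal $k$-cover of $\wD$. Each element of its support lies in a facet $\wF$ with $\uu(\wF)=k$, so $\uu/k$ is a minimal point of $\wP$. By Proposition \ref{phi} we have $\uu=k\varphi(\cc)$ for some $\cc\in M$. In particular $\uu$ is simple.

It remains to show that $\uu$ factors, since then every $k$-cover does. We have $k\cc=\pi(\uu)$, and $x^{k\cc}\in I^{(k)}$ by \eqref{push}. Write $k\cc=\cc_1+\cdots+\cc_k$ as in Lemma \ref{tight}(i). Then $\cc_l\in P$, $\supp\cc_l\subseteq\supp\cc$, and every facet tight at $\cc$ is tight at $\cc_l$. Hence $\cc_l\in M$, and for $i\in\supp\cc_l$ the $i$th coordinate of $\cc_l$ equals $a_i(\cc)=a_i(\cc_l)$. So $\varphi(\cc_l)$ is a $(0,1)$-vector. It lies in $\wP$ by Proposition \ref{phi}, so it is a $1$-cover of $\wD$. Finally $\uu=\varphi(\cc_1)+\cdots+\varphi(\cc_k)$.
\end{proof}

The values of the exponents appear in (ii) and (iii) only as labels of the copies.

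\begin{Corollary}
Whether $I(\D,a)$ is a Simis ideal depends only on $\D$ and on which of the equalities $a_{F,i}=a_{G,i}$ hold.
\end{Corollary}

\begin{Example}\label{counter}
Let
\begin{align*}
I&=(x_1,x_2)\cap(x_3,x_4)\cap(x_1,x_3,x_5)\cap(x_2,x_4,x_5^2)\\
&=(x_1x_4,\ x_2x_3,\ x_2x_4x_5,\ x_1x_3x_5^2).
\end{align*}
Only the vertex $5$ has two copies, say $5'$ and $5''$, and the facets of $\wD$ are
\[
\{1,2\},\quad\{3,4\},\quad\{1,3,5'\},\quad\{2,4,5''\}.
\]
The only cycle of $\wD$ has length $4$, so $A(\wD)$ is standard graded by \cite[Theorem 2.2]{HHTZ}. The exponents are separated, because every vertex cover $C$ satisfies
\[
|C\cap\{1,3\}|+|C\cap\{2,4\}|=|C\cap\{1,2\}|+|C\cap\{3,4\}|\ge2.
\]
By Theorem \ref{main}, $I$ is a Simis ideal. It has no embedded primes, and its irreducible components have distinct radicals. But $x_5$ occurs in the minimal generators with two different positive exponents. Hence $I$ does not come from a squarefree ideal by a substitution $x_i\mapsto x_i^{d_i}$, and \cite[Conjecture 5.7]{MVV} is false.
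\end{Example}

\section{Rees algebras and resolutions}

Let $\wS=K[y_v:\ v\in\wV]$ and $J=I^*(\wD)\subseteq\wS$. We regard $S$ as an $\wS$-algebra through the map
\[
\psi:\wS\to S,\qquad y_{(i,d)}\mapsto x_i^d,
\]
so that $\psi(y^\uu)=x^{\pi(\uu)}$. In this section $I=I(\D,a)$ is a Simis ideal. The proof of (ii) $\Rightarrow$ (i) in Theorem \ref{main}, with $k=1$, shows that $I=\psi(J)S$.

The map $\psi$ is not flat when some vertex has several copies. We shall see that it still preserves the homological properties of the powers of $J$. To this end let $T=\wS[x_1,\ldots,x_n]$, graded by $\deg x_i=1$ and $\deg y_{(i,d)}=d$. The homogeneous elements
\[
\theta_v=y_v-\psi(y_v),\qquad v\in\wV,
\]
form a regular sequence $\theta$ in $T$, and $T/(\theta)=S$. Put
\[
\Gr=\gr_{JT}(T)=\gr_J(\wS)[x_1,\ldots,x_n].
\]
The elements of $T$ act on $\Gr$ through $T/JT$.

\begin{Lemma}\label{dimension}
One has $\dim\Gr/\theta\Gr\le n$.
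\end{Lemma}

\begin{proof}
The $K$-algebra $\Gr$ is generated by the $x_i$, the $y_v$, and the classes $z_C\in J/J^2$ of the monomials $\prod_{v\in C}y_v$, where $C$ runs through the minimal vertex covers of $\wD$. Let $\mathfrak p$ be a prime ideal containing $\theta\Gr$. Put $W=\{i:\ x_i\notin\mathfrak p\}$, and let $U\subseteq\wV$ be the set of all copies of vertices in $W$. Then $y_v\notin\mathfrak p$ exactly when $v\in U$. Let $C_1,\ldots,C_k$ be the minimal vertex covers with $z_C\notin\mathfrak p$. The domain $\Gr/\mathfrak p$ is generated by the $x_i$ with $i\in W$ and by $z_{C_1},\ldots,z_{C_k}$. We have to show that its transcendence degree is at most $n$, and we may assume that $k\ge1$.

Consider the $k$-cover $\bb=\one_{C_1}+\cdots+\one_{C_k}+k\one_U$. The class of $y^\bb$ in $J^k/J^{k+1}$ is a product of elements outside $\mathfrak p$, so it is not in $\mathfrak p$. This has two consequences.

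First, $y^\bb\notin J^{k+1}=J^{(k+1)}$. Hence some facet $\wF$ has $\bb(\wF)=k$. This facet is disjoint from $U$ and meets each $C_l$ in exactly one vertex.

Second, $\bb-\ee_v$ is not a $k$-cover for any $v\notin U$, where $\ee_v$ is the unit vector at $v$. For otherwise $y^\bb\in y_vJ^k$, and $y_v\in\mathfrak p$. So a minimal $k$-cover below $\bb$ agrees with $\bb$ outside $U$. This cover is simple by Theorem \ref{main}. Therefore the union of the sets $C_l\setminus U$ has at most $n-|W|$ elements.

The last coordinate of each vector $(\one_{C_l\setminus U},1)$ is the sum of its coordinates in $\wF$. So these $k$ vectors span a space of dimension at most $n-|W|$. An integral linear relation among them, with coefficients $\lambda_l$, gives an identity
\[
y^\alpha\prod_{\lambda_l>0}z_{C_l}^{\lambda_l}=y^\beta\prod_{\lambda_l<0}z_{C_l}^{-\lambda_l}
\]
in $\Gr$, where $\alpha$ and $\beta$ are supported in $U$. Thus, in the field of fractions of $\Gr/\mathfrak p$, the element $\prod_l z_{C_l}^{\lambda_l}$ belongs to the subfield generated by the $x_i$ with $i\in W$. The transcendence degree over this subfield is therefore at most $n-|W|$, and the lemma follows.
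\end{proof}

\begin{Theorem}\label{CM}
Let $I=I(\D,a)$ be a Simis ideal.
\par{\rm (i)} The Rees algebra and the associated graded ring of $I$ are Cohen--Macaulay.
\par{\rm (ii)} If $k\ge1$ and $\mathbb F$ is the minimal free resolution of $\wS/J^k$ over $\wS$, then $\mathbb F\otimes_{\wS}S$ is the minimal free resolution of $S/I^k$ over $S$.
\end{Theorem}

\begin{proof}
By Theorem \ref{main}, $A(\wD)$ is standard graded. Hence the Rees algebra and the associated graded ring of $J$ are Cohen--Macaulay \cite[Corollary 1.6]{HHTZ}. The same is true for $JT$. With the grading inherited from $T$, both rings are positively graded $K$-algebras.

The ring $\Gr$ has dimension $n+|\wV|$. By Lemma \ref{dimension} the $|\wV|$ homogeneous elements $\theta_v$ lower its dimension by $|\wV|$, so they form a regular sequence on $\Gr$. Thus the higher Koszul homology of $\theta$ vanishes on each module $J^kT/J^{k+1}T$. By induction on $k$ it vanishes on $T/J^kT$, that is,
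\[
\Tor_j^T(T/J^kT,S)=0\quad\text{for all }j>0.
\]
Since $\mathbb F\otimes_{\wS}T$ resolves $T/J^kT$, the complex $\mathbb F\otimes_{\wS}S$ resolves $S/I^k$. It is minimal because $\psi$ sends the variables into the graded maximal ideal of $S$. This proves (ii).

The vanishing also gives $J^kT\otimes_TS=I^k$ and $\Tor_j^T(J^kT,S)=0$ for $j>0$. Hence $\theta$ is a regular sequence on the Rees algebra of $JT$, and the quotient is the Rees algebra of $I$. Likewise $\Gr/\theta\Gr=\gr_I(S)$. This proves (i).
\end{proof}

In particular the total Betti numbers of the powers of $I$ are determined by $\wD$ and $K$. We end the section with two large classes for which the conjecture of \cite{MVV} holds as stated. The second one contains the results on generators in exactly two or exactly three variables mentioned in the introduction.

\begin{Corollary}\label{true}
Let $I=I(\D,a)$ be a Simis ideal. Assume that all associated primes of $I$ have the same height, or that all minimal generators of $I$ have supports of the same size. Then $I^*(\D)$ is a Simis ideal, and $I$ is obtained from it by a substitution $x_i\mapsto x_i^{d_i}$.
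\end{Corollary}

\begin{proof}
It suffices to show that no vertex has two copies. For then $\wD$ is isomorphic to $\D$, the ideal $J$ is a Simis ideal, and $I=\psi(J)S$.

Suppose that all facets have $h$ vertices. Then $\one_{\wV}$ is an $h$-cover of $\wD$, so $\wV$ is the disjoint union of $h$ vertex covers. If $a_{F,i}\ne a_{G,i}$, we add the separation inequalities for these covers and obtain $|\wF_i|+|\wG_i|\ge2h$. This is impossible, as both sets have $h-1$ elements.

Now suppose that all minimal generators of $I$ involve $d$ variables. By Theorem \ref{CM}(ii), $\psi$ maps the minimal generators of $J$ to those of $I$. Since the minimal vertex covers $C_1,\ldots,C_k$ of $\wD$ are simple, they all have $d$ elements. Every $k$-cover factors, so its coordinates add up to at least $kd$. Hence $\one_{C_1}+\cdots+\one_{C_k}$ is a minimal $k$-cover, and so it is simple. But its support is all of $\wV$. Indeed, if $v\in\wF$, then every minimal vertex cover contained in $(\wV\setminus\wF)\cup\{v\}$ contains $v$.
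\end{proof}

\section{Generators of small degree}

Theorem \ref{main} leads back to the question of when a vertex cover algebra is standard graded. Note that $A(\D)$ has no minimal generator in the degrees $2,\ldots,r$ if and only if all $k$-covers with $k\le r$ factor. We first bound the degree in which the first failure can occur. The facets found in the proof are a version of the mates which go back to Seymour's work on binary clutters \cite{Se}.

\begin{Theorem}\label{degree}
Suppose that $A(\D)$ is not standard graded, and let $k$ be the least integer for which some $k$-cover of $\D$ does not factor. Then some vertex lies in at least $k$ facets of $\D$.
\end{Theorem}

\begin{proof}
For $W\subseteq[n]$ let $\D_W$ be the complex whose facets are the facets of $\D$ contained in $W$. We regard its covers as vectors in $\NN^W$. If $j<k$, every $j$-cover of $\D_W$ factors, as one sees by extending it with the value $j$ outside $W$. Choose $W$ minimal such that $\D_W$ has a $k$-cover $\cc$ which does not factor, and replace $\D$ by $\D_W$.

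Let $v\in\supp\cc$. By the choice of $W$, the restriction of $\cc$ to $W\setminus\{v\}$ is a sum of $k$ $1$-covers of $\D_{W\setminus\{v\}}$. Adding $\ee_v$ to each of them shows that $\cc+k\ee_v$ factors. So there is a $k$-cover $\bb=\cc+d\ee_v$, with $d\ge0$, which does not factor, while
\[
\bb+\ee_v=\bb_1+\cdots+\bb_k
\]
for some $1$-covers $\bb_1,\ldots,\bb_k$. The $v$th coordinate of each $\bb_j$ is at most $1$, since otherwise we could lower it and obtain a factorization of $\bb$. As $b_v\ge1$, it follows that $\bb_j\le\bb$.

The vector $\bb-\bb_j$ is not a $(k-1)$-cover, because it would then factor, and so would $\bb$. Hence there is a facet $F_j$ with $(\bb-\bb_j)(F_j)\le k-2$. Since $\bb-\bb_j=\sum_{l\ne j}\bb_l-\ee_v$, this forces
\[
v\in F_j\qquad\text{and}\qquad\bb_l(F_j)=1\ \text{ for all }l\ne j.
\]
If $F_i=F_j$ for some $i\ne j$, then $\bb_l(F_j)=1$ for all $l$, and $\bb(F_j)=k-1$. This is impossible for a $k$-cover. So $F_1,\ldots,F_k$ are distinct facets containing $v$.
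\end{proof}

\begin{Corollary}\label{Huneke}
Let $I$ be a squarefree monomial ideal, and suppose that no variable belongs to more than $r$ minimal primes of $I$. If $I^{(k)}=I^k$ for all $k\le r$, then $I^{(k)}=I^k$ for all $k$.
\end{Corollary}

This bound does not involve the number of variables or the number of generators. It is attained by the edge ideal of the pentagon. There each variable lies in three minimal primes, $I^{(2)}=I^2$, and $x_1\cdots x_5\in I^{(3)}\setminus I^3$.

By \cite[Theorem 2.2]{HHTZ}, $A(\D)$ is standard graded if no subcomplex of $\D$ has a generator of degree $2$. We show next that a single chain of subcomplexes is enough. The proof is the two-color exchange which is familiar from the coloring of balanced hypergraphs \cite[Chapter 5]{Be}.

\begin{Proposition}\label{onefacet}
Let $\G$ be obtained from $\D$ by removing one facet $F$. If $A(\G)$ is standard graded and every $2$-cover of $\D$ factors, then $A(\D)$ is standard graded.
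\end{Proposition}

\begin{proof}
Let $\cc$ be a $k$-cover of $\D$. Write $\cc=\cc_1+\cdots+\cc_k$ with $1$-covers $\cc_j$ of $\G$, in such a way that $\cc_j(F)=0$ for as few $j$ as possible. Suppose that $\cc_i(F)=0$. Since $\cc(F)\ge k$, there is an index $j$ with $\cc_j(F)\ge2$. Then $\cc_i+\cc_j$ is a $2$-cover of $\D$, so it is a sum of two $1$-covers of $\D$. Putting these in place of $\cc_i$ and $\cc_j$ contradicts our choice. Hence all $\cc_j$ are $1$-covers of $\D$.
\end{proof}

\section{Triangulations}

Let $X_1,\ldots,X_m$ be disjoint sets with at least two elements each, where $m\ge2$, and let $V$ be their union. We identify a point $p\in X_1\times\cdots\times X_m$ with the set $\{p_1,\ldots,p_m\}$. A {\em box} is a product of subsets of the $X_i$ having one or two elements, and its dimension is the number of factors with two elements. A box of dimension $d$ is the vertex set of a $d$-cube. Two of its points are {\em antipodal} if they differ in $d$ coordinates.

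Let $R\subseteq X_1\times\cdots\times X_m$ be a set any two points of which differ in at least two coordinates. We denote by $\D_R$ the complex with the facets
\[
X_1,\ldots,X_m\qquad\text{and}\qquad F_r=V\setminus r,\quad r\in R.
\]
A subset of $V$ is a vertex cover of $\D_R$ if and only if it meets every $X_i$ and is not a point of $R$. Adding a vertex to a point of $R$ gives a set which contains a point outside $R$. So the facets of $\D_R^*$ are the points outside $R$. In particular $\D_R^*$ is pure.

When all $X_i$ have two elements, $\D_R^*$ is a cuboid of the kind studied by Abdi, Cornu\'ejols and Lee \cite{ACL} and by Abdi and Cornu\'ejols \cite{AC}, who obtained closely related results on the packing and max-flow min-cut properties. For our application the sets $X_i$ will have three elements.

\begin{Theorem}\label{codes}
For a set $R$ as above, the following are equivalent:
\par{\rm (i)} $A(\D_R)$ is standard graded,
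\par{\rm (ii)} every $2$-cover of $\D_R$ factors,
\par{\rm (iii)} no box of dimension $3$ contains four points of $R$.
\end{Theorem}

\begin{proof}
We use the following fact. If $R$ contains at least half of the points of a box of positive dimension, then it contains exactly one end of each edge of the cube, and hence it meets the box in one of the two parity classes.

The implication (i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii). Suppose that a box of dimension $3$ contains four points of $R$. Then each of its antipodal pairs meets $R$. Let $\cc=\one_p+\one_q$ for such a pair. We have $\cc(F_r)=3$ if $r$ is in the box, and $\cc(F_r)\ge2$ otherwise. So $\cc$ is a $2$-cover. A factorization of $\cc$ would be an antipodal pair outside $R$, and there is none.

(iii) $\Rightarrow$ (ii). Let $\cc$ be a minimal $2$-cover. We first show that $\cc(X_i)=2$ for all $i$. Suppose that $\cc(X_i)\ge3$, and let $R_0=\{r\in R:\ \cc(F_r)=2\}$. If two points $r,r'\in R_0$ had different $i$th coordinates, they would also differ in some coordinate $j\ne i$, and then
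\[
4=\cc(F_r)+\cc(F_{r'})\ge\cc(X_i)+\cc(X_j)\ge5.
\]
So all points of $R_0$ have the same $i$th coordinate $v$. If $R_0\ne\emptyset$, then $\cc(X_i\setminus\{v\})\le2$, whence $c_v\ge1$. If $R_0=\emptyset$, take any $v\in X_i$ with $c_v\ge1$. In both cases $\cc-\ee_v$ is a $2$-cover, contrary to minimality.

Thus $\cc=\one_p+\one_q$, where $p$ and $q$ are antipodal points of a box of some dimension $d$. If some antipodal pair of this box avoids $R$, then $\cc$ factors. Suppose that every antipodal pair meets $R$. For a point $r\in R$ in the box we have $d=\cc(F_r)\ge2$. By the fact above, $R$ meets the box in a parity class. If $d=2$, the other parity class is an antipodal pair avoiding $R$. If $d\ge3$, any face of dimension $3$ contradicts (iii). Hence $\cc$ factors.

(iii) $\Rightarrow$ (i). Condition (iii) passes to subsets of $R$, and therefore so does (ii). The facets of $\D_\emptyset$ are disjoint, so $A(\D_\emptyset)$ is standard graded. Now add the facets $F_r$ one at a time and apply Proposition \ref{onefacet}.
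\end{proof}

The hypothesis of the Conforti--Cornu\'ejols conjecture implies (ii), since a minimal $2$-cover has entries in $\{0,1,2\}$. So this conjecture holds for all complexes $\D_R^*$.

Now let $m=3$ and identify each $X_i$ with $\ZZ/3\ZZ$. For $p\in(\ZZ/3\ZZ)^3$ put $\sigma(p)=p_1+p_2+p_3$, and let
\[
R=\{p:\ \sigma(p)=0\},\qquad\Sigma=\D_R^*.
\]
The complex $\Sigma$ has nine vertices. Its facets are the eighteen triangles $p$ with $\sigma(p)\ne0$. Its {\em toric ideal} $L$ is the kernel of the map
\[
K[w_p:\ \sigma(p)\ne0]\to K[x_v:\ v\in V],\qquad w_p\mapsto\prod_{v\in p}x_v.
\]
The obstruction in the next proof, a cyclic family of cubic binomials, is of the type used by Ohsugi and Hibi \cite{OH} for a normal edge polytope.

\begin{Theorem}\label{triangulation}
The complex $\Sigma$ is pure and Mengerian, but no initial ideal of its toric ideal is squarefree. Consequently the cone spanned by the indicator vectors of its facets has no unimodular regular triangulation.
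\end{Theorem}

\begin{proof}
Two points of $R$ differ in at least two coordinates. Every two-element subset of $\ZZ/3\ZZ$ has the form $\{s,s+1\}$. Hence on a box of dimension $3$ the function $\sigma$ takes its three values $2$, $3$ and $3$ times, in some order. By Theorem \ref{codes}, $A(\D_R)$ is standard graded. So $\Sigma$ is Mengerian by \cite[Theorem 1.4]{HHTZ}.

Let $e_1,e_2,e_3$ be the standard basis of $(\ZZ/3\ZZ)^3$. For a point $p$ with $\sigma(p)=\epsilon\ne0$, put
\[
p^{(i)}=p+\epsilon e_i\quad(i=1,2,3),\qquad p'=p+\epsilon(e_1+e_2+e_3).
\]
Then $\sigma(p^{(i)})=-\epsilon$ and $\sigma(p')=\epsilon$, and the binomial
\[
f_p=w_{p^{(1)}}w_{p^{(2)}}w_{p^{(3)}}-w_p^2w_{p'}
\]
belongs to $L$. The three remaining points $p+\epsilon(e_i+e_j)$, $i\ne j$, of the box spanned by $p$ and $p'$ lie in $R$. So $\{p,p'\}$ is the only antipodal pair of this box that avoids $R$. This means that no other monomial has the same image as $w_pw_{p'}$. Hence $w_pw_{p'}$ belongs to no initial ideal of $L$.

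Suppose that $\ini_<(L)$ is squarefree for some term order $<$. Then $w_p^2w_{p'}$ is not in $\ini_<(L)$ either, so it is not the initial term of $f_p$. Thus
\[
w_{p^{(1)}}w_{p^{(2)}}w_{p^{(3)}}>w_p^2w_{p'}\qquad\text{whenever }\sigma(p)\ne0.
\]
Each of the maps $p\mapsto p^{(i)}$ and $p\mapsto p'$ permutes the eighteen points outside $R$. Multiplying all eighteen inequalities, we obtain $\prod_pw_p^3>\prod_pw_p^3$, a contradiction.

Finally, every regular triangulation is induced by a term order, and it is unimodular if and only if the corresponding initial ideal of $L$ is squarefree \cite[Theorem 8.3 and Corollary 8.9]{St}.
\end{proof}

Theorem \ref{triangulation} shows that \cite[Conjecture 5.3]{DV} is false. In particular, the normality of the toric ring of a pure Mengerian complex cannot in general be proved by a squarefree Gr\"obner degeneration.

\end{document}
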